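# Weak Strategyproofness and Compromise in Randomized Social Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** When voters may report ties, the standard randomized voting rules that are *ex post* efficient and weakly strategyproof only select alternatives that some voter ranks first. Brandt and Lederer (2025) asked whether this is unavoidable. We show that it is not. For every $\varepsilon>0$, we construct an anonymous, *ex post* efficient, and weakly strategyproof social decision scheme on the full domain of weak preferences that gives probability at least $1-\varepsilon$ to any alternative that beats each rival by an absolute majority. On strict profiles, it selects a maximin winner with probability at least $1-\varepsilon$. We also determine the limits of such rules. The restriction to top-ranked alternatives is forced exactly when there are at most three alternatives or at most two voters. Moreover, $\varepsilon$ cannot be zero for $m\ge3$ alternatives and $n=3$ or $n\ge5$ voters.

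## 1 Introduction

A voting rule can only reflect the voters' preferences if they have no reason to misreport them. No reasonable deterministic rule meets this requirement (Gibbard 1973; Satterthwaite 1975), and randomization helps little. For strict preferences, Gibbard (1977) proved that every strategyproof and *ex post* efficient social decision scheme (SDS) is a random dictatorship. Such a rule never compromises. In the profile

$$1\colon a,x,b,c\qquad 2\colon b,x,c,a\qquad 3\colon c,x,a,b,$$

alternative $x$ wins every majority comparison, yet it receives probability $0$.

Gibbard's theorem excludes every lie that is profitable for some utility function consistent with the voter's ranking. *Weak strategyproofness* (Postlewaite and Schmeidler 1986; Bogomolnaia and Moulin 2001) only excludes lies that are profitable for all of them. Brandt and Lederer (2025) showed that this notion admits many attractive SDSs for strict preferences. For weak preferences, they obtained only impossibility theorems. They asked whether, on this domain, every weakly strategyproof and *ex post* efficient SDS randomizes only over top-ranked alternatives. A positive answer would extend the main message of Gibbard's theorem to weak strategyproofness.

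**Our contribution.** We answer this question for all numbers of voters and alternatives. Table 1 summarizes the results.

Our main result is that weak strategyproofness, *ex post* efficiency, and anonymity allow us to elect absolute Condorcet winners with probability arbitrarily close to $1$ (Theorem 1). These three axioms hold exactly, on all weak profiles. The theorem also shows that maximin, plurality, and a whole class of related rules can be approximated on all strict profiles. In the example above, the top-ranked alternatives can thus be left with arbitrarily little probability. A simpler SDS achieves this while also being neutral (Theorem 2).

We then show that little more is possible. Only top-ranked alternatives can be chosen if there are three alternatives or if the electorate consists of two factions (Theorem 3). Furthermore, except possibly for four voters, probability $1$ cannot be guaranteed even to an alternative that a majority ranks first (Theorem 4).

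**Related work.** The standard weakly strategyproof and *ex post* efficient SDSs for weak preferences are random serial dictatorship (see Aziz et al. 2018) and the maximal recursive rule (Aziz 2013). Both extend random dictatorship and select only top-ranked alternatives. Brandt and Lederer (2025, Theorem 6) proved that SDSs returning uniform lotteries are even confined to the favorites of two fixed voters.

Other work on this domain is mostly negative. Brandl et al. (2018) showed that weak strategyproofness conflicts with *ex ante* efficiency, anonymity, and neutrality. Brandt (2026) recently removed the symmetry assumptions: with four or more alternatives, some coalition of at most three voters is decisive. Condorcet-consistency on all weak profiles is impossible as well (Brandt 2015). Under Gibbard's notion of strategyproofness, Condorcet winners cannot be guaranteed more than probability $2/m$ (Brandt, Lederer, and Romen 2024).

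We borrow several ideas. Brandt and Lederer (2025, Theorem 1) observed that changing a total score harms a manipulator at either the top or the bottom of his ranking, and our constructions rely on this. Theorem 2 compares an alternative with the favorites of other voters, as in the domination graphs of Gkatzelis, Halpern, and Shah (2020). The proof of Theorem 3 uses a coalitional power function in the spirit of Barberà and Sonnenschein (1978). The first step in the proof of Theorem 4 follows the arguments on decisive groups of Brandt, Bullinger, and Lederer (2022).

## 2 Preliminaries

There are voters $N=\{1,\dots,n\}$ and a set $A$ of $m\ge2$ alternatives. A *preference relation* is a complete and transitive relation on $A$, and $\mathcal R$ is the set of these relations. We list indifference classes from best to worst, as in $a,\{b,c\}$. A *profile* $R\in\mathcal R^N$ specifies a relation $\succsim_i$ for each voter. It is *strict* if it contains no ties.

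For $\alpha\in\mathcal R$, let $T(\alpha)$ be its top class, and let $U(\alpha,x)$ be the *contour set* of all alternatives that $\alpha$ ranks weakly above $x$. We write $T_i(R)=T(\succsim_i)$ and $T_S(R)=\bigcap_{i\in S}T_i(R)$. Empty intersections equal $A$. An alternative is *top-ranked* if it lies in some $T_i(R)$.

An SDS $f$ maps every profile in $\mathcal R^N$ to a lottery over $A$. We write $f(R,X)$ for the probability of a set $X$.

### 2.1 Strategyproofness

For lotteries $p$ and $q$, we write $p\succsim_i q$ if $p(U)\ge q(U)$ for every contour set $U$ of $\succsim_i$. We write $p\succ_i q$ if, in addition, one inequality is strict. A *deviation* consists of a voter $i$ and profiles $R,R'$ that differ only in his relation. An SDS $f$ is *weakly strategyproof* if no deviation satisfies $f(R')\succ_i f(R)$, where $\succsim_i$ is taken from $R$.

### 2.2 Further Axioms

**Anonymity and neutrality.** An SDS is *anonymous* if renaming the voters does not affect the outcome. It is *neutral* if renaming the alternatives renames the outcome accordingly.

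***Ex post* efficiency.** An alternative $y$ *Pareto-dominates* $x$ if all voters weakly prefer $y$ to $x$ and some voter does so strictly. An SDS is *ex post efficient* if dominated alternatives always have probability $0$.

**Condorcet winners.** An alternative $x$ is an *absolute Condorcet winner* if, for each $y\ne x$, more than $n/2$ voters strictly prefer $x$ to $y$. In strict profiles, this is the usual notion of a Condorcet winner.

## 3 Results

Section 3.1 contains the constructions and Section 3.2 their limits. We sketch the proofs here and give them in full in the appendix.

### 3.1 Possibility Theorems

A coalition $G\subseteq N$ *objects* to $x$ if there is an alternative that all members of $G$ strictly prefer to $x$. Let $O(R,x)$ be the family of these coalitions, including $\emptyset$. An *objection measure* $\varphi$ assigns a real number to each family of coalitions, is nondecreasing under inclusion, and is invariant under renaming the voters. The *$\varphi$-winners* of $R$ are the alternatives that minimize $\varphi(O(R,x))$.

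If $\varphi$ is the size of the largest coalition in the family, the $\varphi$-winners of a strict profile are its maximin winners. If $\varphi$ counts singletons, they are its plurality winners.

**Theorem 1.** *For all $m$, $n$, $\varepsilon>0$, and objection measures $\varphi$, there is an anonymous, ex post efficient, and weakly strategyproof SDS on $\mathcal R^N$ with the following properties.*

1. *In every strict profile, the $\varphi$-winners receive total probability at least $1-\varepsilon$.*
2. *If $\varphi$ is the maximin measure, then in every profile with an absolute Condorcet winner, this alternative receives probability at least $1-\varepsilon$.*

*Proof sketch.* We select a winner with probability $1-\eta$ and use a background SDS $h$ otherwise. The error $\eta$ shrinks drastically as the evidence for the winner gets stronger. A liar who strengthens the evidence therefore loses the probability that $h$ gives to his favorites. A liar who weakens it increases the probability of an alternative below the winner, provided that $h$ offers one.

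The difficulty is to ensure that $h$ does. By Theorem 3, it cannot simply support all Pareto-optimal alternatives. We identify the *irreducible* configurations of reports in which further alternatives can safely be added, and we add them on a hierarchy of ever smaller scales. Each scale protects the later ones against manipulation. Finally, we show that the best evidence for a winner is always irreducible. ∎

The construction for Theorem 1 uses the names of the alternatives. This asymmetry is not the reason why compromise is possible.

**Theorem 2.** *For all $m$, $n$, and $\varepsilon>0$, there is an anonymous, neutral, ex post efficient, and weakly strategyproof SDS on $\mathcal R^N$ with the following property. If all voters in a strict profile rank $x$ second and every alternative is ranked first by fewer than $n/2$ voters, then $x$ receives probability at least $1-\varepsilon$.*

*Proof sketch.* We use the same scheme with random serial dictatorship as the background. The evidence for $x$ is only accepted if every voter who ranks $x$ second also ranks it above all favorites of some other voter. ∎

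**Remark 1.** *Ex post* efficiency cannot be replaced with *ex ante* efficiency in Theorem 1. For $m\ge4$, Brandt (2026, Theorem 4) shows that weak strategyproofness and *ex ante* efficiency give some coalition of at most three voters the power to enforce its common favorite. For $n\ge7$, an absolute Condorcet winner can then have probability $0$.

### 3.2 Impossibility Theorems

We first identify the cases in which compromise is impossible.

**Theorem 3.** *Let $f$ be an ex post efficient and weakly strategyproof SDS on $\mathcal R^N$. If $m\le3$, or if $R$ contains at most two different relations, then $f(R)$ gives positive probability only to top-ranked alternatives.*

*Proof sketch.* The probability that one faction wins a contest between two alternatives does not depend on these alternatives. Each faction can secure this probability for its favorites, which leaves nothing for other alternatives. An induction extends the argument to all profiles when $m=3$. ∎

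This completes the answer to the question of Brandt and Lederer.

**Corollary 1.** *All ex post efficient and weakly strategyproof SDSs on $\mathcal R^N$ randomize only over top-ranked alternatives if and only if $m\le3$ or $n\le2$.*

Next, we show that the error in Theorem 1 cannot be removed.

**Theorem 4.** *Assume that $m\ge3$, and that $n=3$ or $n\ge5$. No ex post efficient and weakly strategyproof SDS on $\mathcal R^N$ chooses $x$ with probability $1$ in all strict profiles in which at least $\lfloor 2n/3\rfloor$ voters rank $x$ first. In particular, no such SDS is Condorcet-consistent on the strict profiles.*

*Proof sketch.* We split the voters into three groups, any two of which would be decisive. When one group is indifferent, the other two compete for the outcome. Strategyproofness yields a cycle of strict inequalities between the resulting probabilities unless all of them vanish, which is impossible. ∎

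**Remark 2.** Borda's rule cannot be approximated. If half of the voters report $a,x,y,c$ and the others report $c,x,y,a$, then $x$ is the unique Borda winner. By Theorem 3, it has probability $0$.

**Remark 3.** Theorem 1 needs absolute majorities. For $m\ge3$ and $n\ge9$, an argument adapted from Brandt (2015) shows that an alternative that beats all others by relative majority cannot be guaranteed more than $2/3$.

Let two voters each report $\{a,b\},c$ and $\{b,c\},a$ and $\{a,c\},b$. Let one voter each report $a,b,c$ and $b,c,a$ and $c,a,b$. Further voters are indifferent among $a,b,c$, and further alternatives are ranked last by everyone. Without loss of generality, $c$ has probability at least $1/3$. This remains true when the two voters with $\{a,b\},c$ switch to $b,a,c$ (Lemma 5). But now $b$ wins all majority comparisons.

| Goal | Under *ex post* efficiency and weak strategyproofness on $\mathcal R^N$ |
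|---|---|
| Choose an alternative that is not top-ranked | ⊕ if $m\ge4$ and $n\ge3$, ⊖ otherwise (Cor. 1) |
| Absolute Condorcet winners with probability $1-\varepsilon$ | ⊕ with anonymity (Thm 1) |
| Maximin winners of strict profiles with probability $1-\varepsilon$ | ⊕ with anonymity (Thm 1) |
| A common second choice with probability $1-\varepsilon$ | ⊕ with anonymity and neutrality, if all plurality scores are below $n/2$ (Thm 2) |
| Majority favorites with probability $1$ | ⊖ if $m\ge3$ and $n=3$ or $n\ge5$ (Thm 4) |

*Table 1: Overview. The symbol ⊕ marks possibilities and ⊖ marks impossibilities.*

## 4 Conclusion

Ties do not confine weakly strategyproof and *ex post* efficient SDSs to variants of random dictatorship. Such SDSs can come arbitrarily close to a classical Condorcet extension, although they cannot reach it.

Our constructions are existence proofs. They use extremely small probabilities, and we do not claim that they can be computed efficiently. We also leave open whether neutrality can be added to Theorem 1, and whether an alternative that is not top-ranked can ever be chosen with probability exactly $1$.

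## A Omitted Proofs

When we consider a deviation from $R$ to $R'$ by voter $i$, we write $\alpha$ for his relation in $R$, $\beta$ for his relation in $R'$, and $T=T(\alpha)$. Contour sets refer to $\alpha$. The deviation is *harmless* for $f$ if $f(R')\not\succ_i f(R)$. This holds if $f(R)\succsim_i f(R')$, or if $f(R,U)>f(R',U)$ for some contour set $U$.

### A.1 Auxiliary Lemmas

For nonempty $X\subseteq A$, the lottery $\mathit{RSD}(R,X)$ is defined as follows. Draw an order of the voters uniformly at random. Starting from $X$, each voter in turn keeps only his best remaining alternatives. Then draw a survivor uniformly.

Three standard facts are immediate from this definition.

- For every deviation, $\mathit{RSD}(R,X)\succsim_i\mathit{RSD}(R',X)$.
- $\mathit{RSD}(R,A)$ gives each voter's top class probability at least $1/n$.
- If $X$ is *closed*, meaning that it contains every alternative that Pareto-dominates one of its members, then $\mathit{RSD}(R,X)$ selects only undominated alternatives.

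Given a deviation, consider two sums

$$\nu=\sum_{S\in\mathcal S}\mathit{RSD}(R,W_S),\qquad \nu'=\sum_{S\in\mathcal S'}\mathit{RSD}(R',W'_S).$$

An index $S$ is *lost* if $S\in\mathcal S\setminus\mathcal S'$ and *gained* if $S\in\mathcal S'\setminus\mathcal S$. The sums are *aligned* if

- $W_S\subseteq T$ for every lost $S$,
- $W'_S\cap T=\emptyset$ for every gained $S$, and
- $W_S\subseteq T$ or $W_S=W'_S$ for every $S\in\mathcal S\cap\mathcal S'$.

Comparing summand by summand gives the next lemma.

**Lemma 1.** *Aligned sums satisfy*
$$\nu(T)\ge\nu'(T)+|\mathcal S\setminus\mathcal S'|\quad\text{and}\quad\nu'(A\setminus T)\ge\nu(A\setminus T)+|\mathcal S'\setminus\mathcal S|.$$
*If $\mathcal S=\mathcal S'$, then $\nu(U)\ge\nu'(U)$ and $\nu'(A\setminus U)\ge\nu(A\setminus U)$ for all contour sets $U$.*

The following lemma combines an SDS $g$ that selects winners with a background SDS $h$.

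**Lemma 2.** *Let $h$ be a weakly strategyproof SDS with $h(R,T_j(R))>0$ for all $R$ and $j$. Let $g$ be an SDS and $\sigma\colon\mathcal R^N\to\mathbb N_0$. Suppose that every deviation satisfies one of these conditions:*

- *(a) $\sigma(R')=\sigma(R)$ and $g(R)\succsim_i g(R')$.*
- *(b) $\sigma(R),\sigma(R')\ge1$ and $g(R,T)>g(R',T)$.*
- *(c) $\sigma(R')>\sigma(R)$ and $g(R',T)=0$.*
- *(d) $\sigma(R')<\sigma(R)$, and $g(R,U)=1$ for a contour set $U$ such that $U=T$ or $h(R',U)<1$.*

*Then $f(R)=(1-\xi^{\sigma(R)})\,g(R)+\xi^{\sigma(R)}h(R)$ is weakly strategyproof for all sufficiently small $\xi>0$.*

*Moreover, one of (a)–(d) holds whenever $\sigma(R),\sigma(R')\ge1$, the lotteries $g(R)$ and $g(R')$ are normalizations of aligned sums, and $\sigma(R')-\sigma(R)$ has the sign of $|\mathcal S'|-|\mathcal S|$.*

*Proof.* Let $\gamma>0$ be a lower bound on all positive probabilities of $h$ and on all nonzero values $|g(R,X)-g(R',X)|$. Take $\xi<\gamma/2$. If $\sigma(R),\sigma(R')\ge1$, then $g(R,U)>g(R',U)$ implies $f(R,U)>f(R',U)$. This settles (b).

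It also settles (a), unless $\sigma(R)=0$ or $g(R)$ and $g(R')$ agree on all contour sets. In these two cases, $f(R')\succ_i f(R)$ would imply $h(R')\succ_i h(R)$.

In case (c), we have $f(R,T)\ge\gamma\xi^{\sigma(R)}>\xi^{\sigma(R')}\ge f(R',T)$.

In case (d), let $L=A\setminus U$. If $h(R',L)>0$, then $f(R',L)\ge\gamma\xi^{\sigma(R')}>\xi^{\sigma(R)}\ge f(R,L)$. Otherwise, $U=T$ and $h(R',T)=1$. Weak strategyproofness of $h$ then gives $h(R,T)=1$, so $f(R,T)=1$.

For the last claim, (a) holds if $\mathcal S=\mathcal S'$. Otherwise, (b) is equivalent to $\nu(T)\,\nu'(A\setminus T)>\nu'(T)\,\nu(A\setminus T)$. By Lemma 1, this inequality can fail in only two situations. In the first, nothing is lost and $\nu(T)=\nu'(T)=0$, which gives (c). In the second, nothing is gained and $\nu(A\setminus T)=\nu'(A\setminus T)=0$, which gives (d) with $U=T$. ∎

### A.2 Proof of Theorem 1

Steps 1 to 3 construct the background SDS $h$. Steps 4 to 6 construct $g$ and $\sigma$ and apply Lemma 2.

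**Step 1: Reductions.** For a set of relations $M\subseteq\mathcal R$, let $T(M)=\bigcap_{\gamma\in M}T(\gamma)$ and $U(M,x)=\bigcap_{\gamma\in M}U(\gamma,x)$.

Consider the alternatives that are Pareto-undominated with respect to $M$. An *$M$-class* is a maximal set of such alternatives among which all relations in $M$ are indifferent. The only $\emptyset$-class is $A$.

Let $M'\subseteq M$ and let $D'$ be an $M'$-class. Go through the relations in $M\setminus M'$ in some order, each time keeping only the best remaining elements of $D'$. We call the result $D$ an *$M$-refinement* of $D'$. It is an $M$-class: an alternative that is weakly preferred to a member of $D$ by all of $M$ lies in $D'$ and survives every round. A refinement of a refinement is again a refinement.

Fix $x\in A$. A *reduction* of $M$ is a pair $(J,M')$ of disjoint subsets of $M$ such that

> every $M'$-class has an $M$-refinement contained in $U(E,x)$, where $E=M\setminus(J\cup M')$.

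The reduction is *proper* if $M'\ne M$. Note that $(J,M\setminus J)$ is always a reduction. Reductions also compose: if $(J,M')$ is a reduction of $M$ and $(J',M'')$ is a reduction of $M'$, then refining twice shows that $(J\cup J',M'')$ is a reduction of $M$.

For $X\subseteq A$, the reduction $(J,M')$ turns the triple $(x,X,M)$ into $(x,X\cap T(J),M')$. A triple $(x,X,M)$ is *feasible* if $X\cap U(M,x)\ne\emptyset$. It is *irreducible* if it is feasible and no proper reduction turns it into a feasible triple. These notions do not depend on a profile. We use two consequences.

- **(I1)** Every feasible triple can be reduced to an irreducible one. To see this, take a reduction to a feasible triple that minimizes $|M'|$, and use composition.
- **(I2)** If $(x,X,M)$ is irreducible and $\gamma\in M$, then $X\not\subseteq T(\gamma)$. Otherwise, $(\{\gamma\},M\setminus\{\gamma\})$ would lead to a feasible triple.

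**Step 2: The background SDS.** A set $M$ is *present* in $R$ if each of its relations is reported by some voter. A *level* is a pair $\lambda=(x,M)$. If $M$ is present in $R$, let

$$\mathcal S_\lambda(R)=\{S\subseteq N: (x,T_S(R),M)\text{ is irreducible}\}.$$

Otherwise, let $\mathcal S_\lambda(R)=\emptyset$. Each level has two measures on $A$:

$$\nu_\lambda(R)=\sum_{S\in\mathcal S_\lambda(R)}\mathit{RSD}\big(R,\,T_S(R)\cap U(M,x)\big),$$

$$\rho_\lambda(R)=\sum_{M\text{-classes }D}\mathit{RSD}(R,D)\ \text{ if }\mathcal S_\lambda(R)\neq\emptyset,\quad\text{and }\rho_\lambda(R)=0\text{ otherwise.}$$

Enumerate the levels as $\lambda_1,\lambda_2,\dots$ in order of nondecreasing $|M|$. Define the *terms* $\mu_0(R)=\mathit{RSD}(R,A)$, $\mu_{2r-1}=\nu_{\lambda_r}$, and $\mu_{2r}=\rho_{\lambda_r}$. For small $\delta>0$, let $h(R)$ be the normalization of

$$\sum_s\delta^{3^s}\mu_s(R).$$

This SDS is anonymous and gives positive probability to every voter's top class. It is *ex post* efficient because $\mathit{RSD}$ is only applied to closed sets.

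The next lemma shows that $h$ offers a bad alternative to every relation in an irreducible triple, even when no voter reports that relation.

**Lemma 3.** *Let $(x,X,M)$ be irreducible and $\gamma\in M$. Let $\hat R$ be a profile in which $M\setminus\{\gamma\}$ is present and $X=T_S(\hat R)$ for some $S$. Then there is a level $\lambda=(x,M')$ with $|M'|<|M|$ such that $\rho_\lambda(\hat R)$ gives positive weight to $A\setminus U(\gamma,x)$.*

*Proof.* Let $M^-=M\setminus\{\gamma\}$. By (I1), some reduction $(J,M')$ turns the feasible triple $(x,X,M^-)$ into an irreducible one. Add to $S$ one voter for each relation in $J$. The resulting coalition belongs to $\mathcal S_\lambda(\hat R)$ for $\lambda=(x,M')$.

Let $E=M^-\setminus(J\cup M')$. Since $(x,X,M)$ is irreducible, $(J,M')$ is not a reduction of $M$. Hence some $M'$-class $D'$ has no $M$-refinement inside $U(E\cup\{\gamma\},x)$. However, $D'$ has an $M^-$-refinement $D\subseteq U(E,x)$. The $\gamma$-best elements of $D$ form an $M$-refinement of $D'$, so they lie outside $U(\gamma,x)$. Thus all of $D$ lies outside $U(\gamma,x)$.

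Finally, $\mathit{RSD}(\hat R,D')$ gives positive probability to $D$. Indeed, the random order may begin with voters who report the relations of $M^-\setminus M'$ in the order that produces $D$. ∎

**Step 3: The background SDS is weakly strategyproof.**

**Lemma 4.** *For all sufficiently small $\delta$, the SDS $h$ is weakly strategyproof.*

*Proof.* There are finitely many deviations, so it suffices to show that each is harmless for all small $\delta$.

For a contour set $U$, let $u_s$ and $v_s$ be the weights that $\mu_s(R)$ gives to $U$ and $A\setminus U$. Let $u=\sum_s\delta^{3^s}u_s$ and $v=\sum_s\delta^{3^s}v_s$. Primes denote the same quantities for $R'$. Then $h(R,U)>h(R',U)$ if and only if $uv'>u'v$. For small $\delta$, either of the following conditions ensures this.

- **(H1)** There are $k\le t$ such that $u_s\ge u_s'$ for $s\le k$, $u_k>u'_k$, $v_s'\ge v_s$ for $s\le t$, and $v'_s>0$ for some $s\le t$.
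- **(H2)** $U=T$, and there is $k$ such that $u_s\ge u_s'$ and $v_s'\ge v_s$ for $s\le k$, and $v_k'>v_k$.

Indeed, with positive constants $c,C$ independent of $\delta$, condition (H1) gives
$$uv'-u'v=(u-u')v'+u'(v'-v)\ge c\,\delta^{3^k+3^t}-C\delta^{3^{t+1}}>0.$$
Under (H2), we have $u\ge\delta/n$, and therefore
$$uv'-u'v=u(v'-v)+(u-u')v\ge c\,\delta^{1+3^k}-C\delta^{3^{k+1}}>0.$$

If a level satisfies $\mathcal S_\lambda(R)=\mathcal S_\lambda(R')$, both of its terms are aligned sums with equal index sets. By Lemma 1, they satisfy $u_s\ge u'_s$ and $v'_s\ge v_s$ for every contour set. So does $\mu_0$. If this applies to all levels, then $h(R)\succsim_i h(R')$.

Otherwise, let $\lambda=(x,M)$ be the first level with $\mathcal S_\lambda(R)\ne\mathcal S_\lambda(R')$, and let $k$ be the index of $\nu_\lambda$. The inequalities above then hold for all $s<k$.

*Case 1: $M$ is not present in $R'$.* Then $\alpha\in M$ and there is some $S\in\mathcal S_\lambda(R)$. By (I2), $i\notin S$, so $T_S(R')=T_S(R)$. Let $U=U(\alpha,x)$. Lemma 3, applied to $R'$, gives $v'_s>0$ for some $s<k$. Moreover, $u_k>0=u_k'$ and $v_k=v_k'=0$. Thus (H1) holds with $t=k$.

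*Case 2: $M$ is present in $R'$.* We first show that $\nu_\lambda(R)$ and $\nu_\lambda(R')$ are aligned. If $S\in\mathcal S_\lambda(R)$ contains $i$, its set is contained in $T$. If it does not contain $i$, then $S\in\mathcal S_\lambda(R')$ with the same set.

It remains to consider a gained coalition $S$. Suppose for contradiction that $T_S(R')\cap U(M,x)$ meets $T$.

- *Suppose $i\in S$.* By (I2), $\beta\notin M$, so all relations in $M$ are reported by voters other than $i$. The triple $(x,T_S(R),M)$ is feasible. It is not irreducible because $S$ is gained. Take a proper reduction $(J,M')$ to an irreducible triple. Obtain $S'$ from $S$ by adding, for each relation in $J$, a voter other than $i$ who reports it. Then $S'\in\mathcal S_{(x,M')}(R)$. This level precedes $\lambda$, so also $S'\in\mathcal S_{(x,M')}(R')$. Hence $(x,T_S(R')\cap T(J),M')$ is feasible. This contradicts the irreducibility of $(x,T_S(R'),M)$.

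- *Suppose $i\notin S$.* Let $X=T_S(R)=T_S(R')$. Since $S$ is gained, $M$ is not present in $R$, so $\beta\in M$. The triple $(x,X\cap T,M\setminus\{\beta\})$ is feasible. Reduce it by some $(J,M')$ to an irreducible triple. Obtain $S'$ from $S\cup\{i\}$ by adding voters other than $i$ for the relations in $J$. As before, $S'$ lies in $\mathcal S_{(x,M')}(R)=\mathcal S_{(x,M')}(R')$. Hence $(x,X\cap T(\beta)\cap T(J),M')$ is feasible. But $(J\cup\{\beta\},M')$ is a proper reduction of $M$, which contradicts the irreducibility of $(x,X,M)$.

So the sums are aligned. From now on, let $U=T$. If some coalition is gained, Lemma 1 gives (H2). Otherwise, some coalition is lost, and Lemma 1 gives $u_k>u_k'$ and $v'_k\ge v_k$.

If all $v_s$ vanish, then $h(R,T)=1$ and the deviation is harmless. Otherwise, let $t_0$ be the first index with $v_{t_0}>0$. We claim that $v'_{t_0}\ge v_{t_0}$. Then (H1) holds with $t=\max(k,t_0)$, and the proof is complete.

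The claim is already known for $t_0\le k$. For $t_0>k$, let $\kappa=(y,K)$ be the level of the term $t_0$. Then $\mathcal S_\kappa(R)\ne\emptyset$, and at $R$ all terms of earlier levels are supported on $T$. Lemma 3, applied to $R$, therefore shows that $\alpha\notin K$. So $K$ is present in $R'$, and every $S\in\mathcal S_\kappa(R)$ with $i\notin S$ belongs to $\mathcal S_\kappa(R')$ with the same set. Coalitions containing $i$ contribute nothing outside $T$ to $\nu_\kappa(R)$. This proves the claim if the term is $\nu_\kappa$.

If the term is $\rho_\kappa$, it suffices to show that $\mathcal S_\kappa(R')\neq\emptyset$. For this, take $S\in\mathcal S_\kappa(R)$. We show that $S\setminus\{i\}\in\mathcal S_\kappa(R)$.

Let $X=T_{S\setminus\{i\}}(R)$. The triple $(y,X,K)$ is feasible. If it is not irreducible, a proper reduction $(J,K')$ turns it into an irreducible triple. Then $\mathit{RSD}(R,X\cap T(J)\cap U(K',y))$ is a summand of a term of the earlier level $(y,K')$, so its set meets $T$. Since $X\cap T\subseteq T_S(R)$, the reduction $(J,K')$ also turns $(y,T_S(R),K)$ into a feasible triple. This contradicts $S\in\mathcal S_\kappa(R)$. ∎

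We fix $\delta$ as in Lemma 4.

**Step 4: Certificates.** A *certificate* in $R$ is a triple $c=(x,S,Q)$ with disjoint $S,Q\subseteq N$ such that $x\notin T_q(R)$ for all $q\in Q$ and

$$W(c)=T_S(R)\cap\bigcap_{q\in Q}U(\succsim_q,x)\ne\emptyset.$$

For example, $(x,\emptyset,\emptyset)$ is a certificate.

A *challenger* of $c$ is an alternative $y$ with $y\succ_q x$ for some $q\in Q$. Challengers exist exactly when $Q\ne\emptyset$. A coalition $G$ *blocks* $c$ if $G\cap S=\emptyset$ and either $Q=\emptyset$ or some challenger $y$ satisfies $y\succsim_q x$ for all $q\in G\cap Q$. Let $B(c)$ be the family of blocking coalitions.

The *type* of $c$ consists of $x$, the number $|S|$, and the multiset of relations reported by $Q$. It determines $\varphi(B(c))$. We order the types linearly: smaller $\varphi(B(c))$ is better, then smaller $|Q|$ is better, and remaining ties are broken in a fixed way.

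Let $\mathcal S(R)$ be the family of coalitions $S$ that occur in certificates of the best type in $R$. For this type, $W(c)$ depends only on $S$, and we call it $W_S$. Let $g(R)$ be the average of $\mathit{RSD}(R,W_S)$ over $S\in\mathcal S(R)$. Let $\sigma(R)\ge1$ be the rank of the pair (best type, $|\mathcal S(R)|$) in the lexicographic order of all such pairs, where better types and larger families have higher rank.

Both $g$ and $\sigma$ are anonymous. Since the sets $W_S$ are closed, $g$ is *ex post* efficient. We need two further facts.

**(C1)** *Consider a deviation, and let $c=(x,S,Q)$ be a certificate in $R'$ such that $W(c)$ meets $T$. If $i\notin Q$, then $c$ is a certificate of the same type in $R$. If $i\in Q$, then $(x,S\cup\{i\},Q\setminus\{i\})$ is a certificate of a better type in $R$.*

In both cases, an element of $W(c)\cap T$ shows that the triple is a certificate in $R$. In the second case, every coalition that blocks the new certificate avoids $i$ and also blocks $c$, and $|Q|$ has decreased.

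**(C2)** *If $c=(x,S,Q)$ has the best type in $R$ and $M$ is the set of relations reported by $Q$, then $(x,T_S(R),M)$ is irreducible.*

Suppose that a proper reduction $(J,M')$ leads to a feasible triple. Let $E=M\setminus(J\cup M')$, and split $Q$ into $Q_J$, $Q'$, and $Q_E$ according to whether a voter's relation is in $J$, $M'$, or $E$. Then $c'=(x,S\cup Q_J,Q')$ is a certificate with $|Q'|<|Q|$. We show that $B(c')\subseteq B(c)$, so that $c'$ has a better type than $c$, a contradiction.

Let $G$ block $c'$. Then $G\cap S=\emptyset$ and $G\cap Q\subseteq Q'\cup Q_E$.

- If $Q'\ne\emptyset$, let $y$ be a challenger witnessing that $G$ blocks $c'$. Choose an $M'$-class whose members all relations in $M'$ rank weakly above $y$. Pick $z$ in an $M$-refinement of this class that lies inside $U(E,x)$.
- If $Q'=\emptyset$, pick $z$ in an $M$-refinement of $A$ inside $U(E,x)$. Then $z$ is in the top class of some $q\in Q$, so $z\succ_q x$.

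In both cases, $z$ is a challenger of $c$ and $z\succsim_q x$ for all $q\in G\cap Q$. So $G$ blocks $c$, which proves (C2).

**Step 5: Weak strategyproofness.** We verify the hypothesis of Lemma 2 for an arbitrary deviation. If the best type in $R'$ is better than that in $R$, then (C1) gives $g(R',T)=0$, so (c) holds.

Now assume that it is not better. Let $x$ and $\mathcal M$ be the alternative and the multiset of the best type in $R$, and let $M$ be the set underlying $\mathcal M$. By (C2) and (I2), no member of any $S\in\mathcal S(R)$ reports a relation from $M$ in $R$.

Suppose first that $\mathcal M$ is not a sub-multiset of the reports in $R'$. Then $\alpha\in M$, and the best type in $R'$ is strictly worse. We have $g(R,U(\alpha,x))=1$. Any $S\in\mathcal S(R)$ avoids $i$, so $T_S(R')=T_S(R)$. By (C2) and Lemma 3, $h(R',U(\alpha,x))<1$. Thus (d) holds.

Suppose next that $\mathcal M$ is a sub-multiset of the reports in $R'$. Then every $S\in\mathcal S(R)$ with $i\notin S$ occurs in a certificate of the same type in $R'$, with the same set $W_S$.

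- If the best type in $R'$ is worse, all $S\in\mathcal S(R)$ must therefore contain $i$. Then $g(R,T)=1$, and (d) holds.
- If the best types are equal, all lost coalitions contain $i$. By (C1), the sets of gained coalitions avoid $T$. The sums defining $g(R)$ and $g(R')$ are thus aligned, and the last part of Lemma 2 applies.

Hence the SDS $f$ of Lemma 2 is weakly strategyproof for some $\xi\le\varepsilon$. It is anonymous and *ex post* efficient, and it follows $g$ with probability at least $1-\varepsilon$.

**Step 6: The winners.** Let $w$ be in the support of $g(R)$. Then $w\in W(c)$ for a certificate $c=(x,S,Q)$ of the best type. Suppose that all members of $G$ strictly prefer some $z$ to $w$. Then $G\cap S=\emptyset$, and $z\succ_q w\succsim_q x$ for all $q\in G\cap Q$. So $G$ blocks $c$, and $O(R,w)\subseteq B(c)$.

For $y\in A$, let $c_y=(y,S_y,N\setminus S_y)$, where $S_y$ is the set of voters with $y$ in their top class. This is a certificate, and therefore

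$$\varphi(O(R,w))\le\varphi(B(c))\le\varphi(B(c_y)).$$

If a nonempty coalition blocks $c_y$, all of its members weakly prefer one and the same alternative $z\ne y$ to $y$. In a strict profile, this means that $B(c_y)\subseteq O(R,y)$. So $w$ is a $\varphi$-winner, which proves Claim 1.

If $y$ is an absolute Condorcet winner, it means that all coalitions in $B(c_y)$ have fewer than $n/2$ members. For the maximin measure, it follows that no majority objects to $w$. Hence $w=y$, which proves Claim 2. ∎

### A.3 Proof of Theorem 2

Let $h(R)=\mathit{RSD}(R,A)$, and let $S(R,x)$ be the set of voters with $x$ in their top class. Call $x$ *eligible* in $R$ if $|S(R,x)|>n/2$, or if every voter $q\notin S(R,x)$ satisfies both of these conditions:

- $x$ is in the second indifference class of $q$.
- There are more than $n/2$ voters $j$ such that $x\in T_j(R)$ or $q$ strictly prefers $x$ to all of $T_j(R)$.

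If no alternative is eligible, put $k(R)=-1$, $\sigma(R)=0$, and $g(R)=h(R)$. Otherwise, let $k(R)$ be the maximum of $|S(R,x)|$ over eligible $x$, and let $\mathcal S(R)$ be the family of sets $S(R,x)$ that attain it. For $S\in\mathcal S(R)$, let $W_S$ be the set of eligible $x$ with $S(R,x)=S$. Let $g(R)$ be the average of the lotteries $\mathit{RSD}(R,W_S)$, and let $\sigma(R)\geq1$ be the lexicographic rank of $(k(R),|\mathcal S(R)|)$.

These definitions are anonymous and neutral. If $y$ Pareto-dominates an eligible $x$, then $y$ is eligible and $S(R,y)\supseteq S(R,x)$. So each $W_S$ is closed, and $g$ is *ex post* efficient. In the profiles described in the theorem, the common second choice is the only eligible alternative. It remains to verify the hypothesis of Lemma 2.

Consider a deviation and write $k=k(R)$, $k'=k(R')$. The definition of eligibility gives:

> (E) If $x\in T$ is eligible in $R'$, then it is eligible in $R$, and $S(R,x)=S(R',x)\cup\{i\}$.

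If $k'>k$, then (E) yields (c). If $k'=k=-1$, then (a) holds. Two cases remain.

*Case 1: $k'\le k$ and $k>n/2$.* Here $W_S=T_S(R)$. If some $S\in\mathcal S(R)$ avoids $i$, then $k'=k$ and $S\in\mathcal S(R')$ with the same set. So $k'<k$ implies $g(R,T)=1$, and (d) holds. If $k'=k$, the two sums are aligned by (E), and the last part of Lemma 2 applies.

*Case 2: $k'\le k$ and $0\le k\le n/2$.* Here $g(R)$ is supported on the first two classes of voter $i$.

Suppose that $\sigma(R')<\sigma(R)$. If $g(R,T)=1$, then (d) holds. Otherwise, some $x\in W_S$ is in his second class. Since $|S|\le n/2$, eligibility provides a voter $j\ne i$ whose entire top class $i$ ranks below $x$. So $h(R',U(\alpha,x))<1$, and (d) holds again.

Suppose that $\sigma(R')\ge\sigma(R)$. Then $k'=k$ and $|\mathcal S(R')|\ge|\mathcal S(R)|$. Let $r$ be the number of coalitions in $\mathcal S(R)$ that contain $i$. Then $g(R,T)=r/|\mathcal S(R)|$, and (E) gives $g(R',T)\le r/|\mathcal S(R')|$. If the two families have equal size, (a) holds. Otherwise, (b) holds for $r>0$ and (c) holds for $r=0$. ∎

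### A.4 Proof of Theorem 3 and Corollary 1

For $\emptyset\ne X\subsetneq A$, let $[X]$ denote the relation with the two classes $X$ and $A\setminus X$. Groups of voters always switch their reports one at a time.

**Lemma 5.** *Let $f$ be weakly strategyproof, and consider a deviation.*

1. *If $f(R)$ and $f(R')$ are supported on $X\cup Y$, where $X$ lies in one class of $\alpha$ and $Y$ lies in one lower class, then $f(R,X)\ge f(R',X)$.*
2. *A switch to $[X]$ never decreases the probability of $X$, and a switch away from $[X]$ never increases it.*
3. *If both lotteries are supported on $\{a,c\}$, and both $\alpha$ and $\beta$ strictly prefer $a$ to $c$, then $f(R)=f(R')$.*
4. *If $f(R',T)=1$, then $f(R,T)=1$.*

*Proof.* A violation of (1) or (4) would give $f(R')\succ_i f(R)$. Parts (2) and (3) follow from (1). ∎

*Proof of Theorem 3.* The case $m=2$ follows from *ex post* efficiency, so let $m\ge3$. Fix a partition of $N$ into sets $I,J,K$ with $I,J\ne\emptyset$. In Claims 1 to 3, the voters in $K$ are completely indifferent.

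A profile is an *$(a,c)$-duel* if the voters in $I$ strictly prefer $a$ to $c$, those in $J$ strictly prefer $c$ to $a$, and every other alternative is Pareto-dominated by $a$ or by $c$.

*Claim 1: All $(a,c)$-duels give $a$ the same probability $\pi(a,c)$.* Let the voters in $I\cup J$ move $a$ and $c$ to the first two places, keeping their order, and tie all other alternatives. Every profile on the way is an $(a,c)$-duel, so Lemma 5(3) applies. The final profile does not depend on the initial one.

*Claim 2: $\pi(a,c)$ is a constant $\pi$.* Let $I$ report $a,x,c,\dots$ and $J$ report $c,x,a,\dots$, and let $p$ be the outcome. If $I$ switches to $[\{a\}]$, we obtain an $(a,c)$-duel. If instead $J$ switches to $[A\setminus\{a\}]$, we obtain an $(a,x)$-duel. By Lemma 5(2),
$$\pi(a,x)\le p(a)\le\pi(a,c).$$
Exchanging $x$ and $c$ gives $\pi(a,x)=\pi(a,c)$. The same argument for $J$ shows that the first argument is irrelevant too.

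*Claim 3: If all voters in $I$ report the same relation $\gamma$ with top class $X\ne A$, then $X$ has probability at least $\pi$, whatever $J$ reports. The same holds for $J$ with $1-\pi$.* By Lemma 5(2), we may assume that $J$ reports $[A\setminus X]$. Let $Z$ be the second class of $\gamma$, and pick $a\in X$ and $z\in Z$. Let $I$ switch to $a,z,A\setminus\{a,z\}$. Throughout, $z$ dominates all alternatives outside $X\cup Z$. By Lemma 5(1), the probability of $X$ does not increase. The final profile is an $(a,z)$-duel, in which $X$ has probability $\pi$.

Now let $R$ contain at most two relations. If all top classes share an alternative, efficiency gives the result. Otherwise, apply Claim 3 with $K=\emptyset$. The two disjoint top classes receive total probability at least $\pi+(1-\pi)=1$.

Finally, let $A=\{a,c,x\}$, and suppose that $x$ is not top-ranked in $R$. Let $I$, $J$, and $K$ be the voters with top class $\{a\}$, $\{c\}$, and $\{a,c\}$. If $I$ or $J$ is empty, $x$ is dominated. By Lemma 5(2), making $K$ completely indifferent does not decrease the probability of $x$, so we do this.

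In all profiles with these top classes for $I$ and $J$, alternative $a$ has probability at most $\pi$. The reason is that a switch of $I$ to $[\{a\}]$ produces an $(a,c)$-duel. Likewise, $c$ has probability at most $1-\pi$. We show that $x$ has probability $0$ by induction on the number of voters who rank $x$ uniquely last.

If there are none, the voters in $I$ report $a,x,c$ or $[\{a\}]$. Claim 3 and Lemma 5(2) then give $a$ probability at least $\pi$. Symmetrically, $c$ has probability at least $1-\pi$.

Otherwise, some voter reports, say, $a,c,x$. By induction and the two upper bounds, switching to $a,x,c$ gives him the lottery with $\pi$ on $a$ and $1-\pi$ on $c$. He weakly prefers this lottery to the truthful one. As his preferences are strict, weak strategyproofness forces the two to be equal. ∎

*Proof of Corollary 1.* Theorem 3 covers $m\le3$ and $n\le2$. For $m\ge4$ and $n\ge3$, let $M$ consist of the three relations from the introduction, with further alternatives ranked last. Let $R$ be a profile in which exactly these relations occur. Then $x$ is not top-ranked and $U(M,x)=\{x\}$.

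We show that $(x,A,M)$ is irreducible. Suppose that a proper reduction $(J,M')$ leads to a feasible triple, and let $E=M\setminus(J\cup M')$. Each of $a,b,c$ is ranked above $x$ by exactly one relation. Feasibility thus forces $|J|\le1$, and it forces $J=\emptyset$ if $M'\neq\emptyset$.

- If $M'=\emptyset$, then $|E|\ge2$. Every $M$-refinement of $A$ is $\{a\}$, $\{b\}$, or $\{c\}$, and none of these lies in $U(E,x)$.
- If $M'\ne\emptyset$, then $E\ne\emptyset$. The top class of a relation in $M'$ is an $M'$-class disjoint from $U(E,x)$.

Both cases contradict the definition of a reduction. So $\emptyset\in\mathcal S_{(x,M)}(R)$, and the SDS $h$ from Section A.2 gives $x$ positive probability. ∎

### A.5 Proof of Theorem 4

Suppose that $f$ is such an SDS. We may assume that $m=3$, since further alternatives can be ranked last by all voters in a fixed order. Let $k=\lceil n/3\rceil$. Then $n-k=\lfloor2n/3\rfloor>n/2$ and $1\le n-2k\le k$.

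**Step 1.** We show:

> (∗) If $x\in X$ and at least $n-k$ voters have top class $\{x\}$ or $X$, then $X$ has probability $1$.

Let $G$ be the set of these voters, and let $A=\{x,y,z\}$. If $G$ reports $x,y,z$ and the others report $y,z,x$, then $x$ has probability $1$ by assumption. Let the others switch to $\{y,z\},x$. Since $z$ stays dominated, Lemma 5(3) shows that the outcome does not change. By Lemma 5(2), it does not change when they then switch to arbitrary relations. Finally, let the members of $G$ switch to their actual relations, beginning with those whose top class is $\{x\}$. Lemma 5(4) gives (∗).

**Step 2.** Now write $A=\{a,b,c\}$. For disjoint groups $I$ and $H$, let $\theta_a(I,H)$ be the probability of $a$ in the profile

$$I\colon a,b,c\qquad H\colon b,a,c\qquad\text{others}\colon\{a,b\},c.$$

Define $\theta_c(I,H)$ by exchanging $a$ and $c$. By efficiency and Lemma 5(1), removing voters from $H$ does not decrease either quantity.

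We claim that every partition $(I,J,P)$ of $N$ with $|I|=|J|=k$ satisfies

$$\theta_a(I,P)<\theta_c(I,J)\quad\text{or}\quad\theta_a(I,P)=\theta_c(I,J)=0.\tag{1}$$

Let $p=|P|$, and consider the profile

$$R^0\colon\qquad I\colon c,a,b\qquad J\colon\{a,b\},c\qquad P\colon b,c,a.$$

For $0\le t\le p$, let $R^t$ arise from $R^0$ by letting the first $t$ voters in $P$ switch to $\{b,c\},a$.

By (∗), applied to $J\cup P$, alternative $c$ has probability $0$ in $R^0$. This persists when $I$ switches to $a,b,c$ and $P$ switches to $b,a,c$. So Lemma 5(3) gives $f(R^0,a)=\theta_a(I,P)$. Similarly, (∗) applied to $I\cup P$ gives $f(R^p,a)=0$ and $f(R^p,c)=\theta_c(I,J)$.

Next, let $\bar R$ arise from $R^0$ by letting $P$ switch to $[\{b\}]$. By (∗) and Lemma 5(3), $f(\bar R)=f(R^0)$. Lemma 5(2) then gives $f(R^t,b)\le f(R^0,b)$ for all $t$.

Suppose that $\theta_c(I,J)\le\theta_a(I,P)$. Then $f(R^p,b)\ge f(R^0,b)\ge f(R^t,b)$ and $f(R^p,a)=0$. A voter with preferences $b,c,a$ thus weakly prefers $f(R^p)$ to every $f(R^t)$. If $f(R^{t+1})=f(R^p)$, weak strategyproofness therefore forces $f(R^t)=f(R^p)$. By downward induction, $f(R^0)=f(R^p)$. This lottery gives probability $0$ to both $a$ and $c$, which proves (1).

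**Step 3.** Choose $P'\subseteq J$ with $|P'|=p$, and let $J'=N\setminus(I\cup P')$. Then $|J'|=k$ and $P\subseteq J'$. Suppose that $\theta_c(I,J)>0$. We apply (1) to $(I,J,P)$ and, with $a$ and $c$ exchanged, to $(I,J',P')$. This gives

$$\theta_a(I,P)<\theta_c(I,J)\le\theta_c(I,P')<\theta_a(I,J')\le\theta_a(I,P),$$

a contradiction. So $\theta_c(I,J)=0$ for all disjoint $I,J$ of size $k$ and every naming of the alternatives.

Now consider the profile in which $I$ reports $c,b,a$, $J$ reports $b,c,a$, and $P$ reports $\{b,c\},a$. We have just shown that $c$ has probability $0$. Exchanging $I$ with $J$ and $b$ with $c$ shows the same for $b$. Since $a$ is Pareto-dominated, no alternative has positive probability, a contradiction. ∎
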